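# The Fractional Distance of Positive-Rate Codes Is Sublinear: LP Decoding and Local Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large the fractional distance of a binary linear code of positive rate can be, and obtain four results. First, when all redundant parity checks are used, the fractional distance is determined up to a factor $2/3$ by the optimal smoothness of a local corrector. This yields good codes of any rate below one with fractional distance $N^{1-o(1)}$, where $N$ is the block length. Second, every parity-check matrix of every code of rate $R$ has fractional distance at most $(1+o(1))N\ln(1/R)/\ln N$, so linear growth is impossible. Third, the fractional distance remains sublinear if check nodes are merged in arbitrarily many groups of size $o(\log N)$. Finally, it remains sublinear after any fixed number of lift-and-project rounds.

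## I. Introduction

The linear programming (LP) decoder of Feldman, Wainwright and Karger [1] optimizes over a relaxation of the convex hull of the code. The role of the minimum distance is played by the *fractional distance* $d_{\rm frac}$, the least weight of a nonzero vertex of the relaxation. The decoder corrects any $\lceil d_{\rm frac}/2\rceil-1$ errors. For low-density parity-check (LDPC) codes, $d_{\rm frac}$ is computable in polynomial time, and large girth makes it at least a fixed power of $N$ [1].

A basic question is whether a code of positive rate can have fractional distance linear in $N$. The answer is negative for regular Tanner graphs of bounded degree with fewer checks than variables [2]. The proof that LP decoding corrects a constant fraction of errors [3] therefore takes a different route. However, the relaxation can be tightened by adding redundant checks [1], [4], by merging check nodes [5], or by lift-and-project [1], and the bound of [2] does not cover these operations.

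Less is known when all redundant checks are allowed. Kashyap [6] showed that codes for which the relaxation becomes exact cannot be asymptotically good. Zumbrägel, Skachek and Flanagan [7] showed that random codes have bounded pseudoweights, using their large dual distance. Bazzi and Audah [8] studied the effect of redundant checks on LDPC decoding thresholds. To our knowledge, no previous result excludes linear fractional distance for an arbitrary code of positive rate.

In this paper we answer the question in the negative. We first identify the best fractional distance of a code with a parameter of locally correctable codes. Together with [9], this gives good codes with $d_{\rm frac}=N^{1-o(1)}$. Together with the sampling method of Katz and Trevisan [10], it gives $d_{\rm frac}=O(N/\log N)$ for all codes of positive rate. We then construct light pseudocodewords that survive merging and lift-and-project. When each node merges at most $r$ checks, of any weights, the bound is $O(N\sqrt{r/\log N})$.

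Section II reviews the LP decoder. Section III establishes the relation to local correction, and Section IV derives the bound for redundant checks. Merged nodes are treated in Section V and lift-and-project in Section VI. Section VII concludes the paper.

## II. The LP Decoder and the Fractional Distance

Let $\mathcal C\subseteq\mathbb F_2^N$ be a linear code of dimension $k\ge1$, with $N\ge 2$. Let $g_1,\dots,g_N\in\mathbb F_2^k$ be the columns of a generator matrix. For $A\subseteq[N]$ write
$$g_A=\sum_{j\in A}g_j,\qquad \langle A\rangle={\rm span}\{g_j:j\in A\},\qquad \rho(A)=\dim\langle A\rangle .$$
A set $S$ is a *recovery set* of $i$ if $g_S=g_i$. We allow $S=\{i\}$. For a real vector $x$, put $x(S)=\sum_{j\in S}x_j$.

A *constraint node* is a pair $(T,\mathcal D)$, where $T\subseteq[N]$ and $\mathcal D\subseteq\mathbb F_2^T$ is a linear code containing the projection of $\mathcal C$ on $T$. A *Tanner graph* is a collection of nodes that together define $\mathcal C$. Its fundamental polytope is
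$$\mathcal Q=\{x\in[0,1]^N:\ x_T\in{\rm conv}(\mathcal D)\text{ for every node }(T,\mathcal D)\}.$$
A node is *plain* if it is a single parity check on $T$. Given $x\in[0,1]^N$, its constraint is then equivalent to [1]
$$\sum_{j\in T\setminus S}x_j+\sum_{j\in S}(1-x_j)\ge1\qquad\text{for all } S\subseteq T \text{ of odd size}. \tag{1}$$

Let $\mathcal Q^*(\mathcal C)$ be the polytope obtained by using every nonzero dual codeword as a plain node. It is contained in the polytope of every plain Tanner graph. Keeping the inequalities that are tight at the origin, we see that its conic hull consists of the vectors $x\ge0$ with
$$x_i\le x(S)\qquad\text{for every $i$ and every recovery set $S$ of $i$}. \tag{2}$$

For a polytope $\mathcal P$ with $\mathcal C\subseteq\mathcal P\subseteq[0,1]^N$, define
$$d_{\rm frac}(\mathcal P)=\min_{v\ne0\text{ a vertex}}\|v\|_1,\qquad w(\mathcal P)=\min_{x\in\mathcal P\setminus\{0\}}\frac{\|x\|_1}{\|x\|_\infty}.$$
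The second quantity is the minimum max-fractional weight [1], [2]. It depends only on the conic hull of $\mathcal P$, and it does not decrease when $\mathcal P$ shrinks. We write $w^*(\mathcal C)=w(\mathcal Q^*(\mathcal C))$. Comparisons of the following kind go back to [1].

**Lemma 1.** We have $d_{\rm frac}(\mathcal P)\le w(\mathcal P)$. If $\mathcal P$ is the polytope of a plain Tanner graph, then also $d_{\rm frac}(\mathcal P)\ge\frac23w(\mathcal P)$.

*Proof:* Write $x\in\mathcal P$ as a convex combination of vertices, with total coefficient $\theta$ on the nonzero ones. Then $\|x\|_\infty\le\theta$ and $\|x\|_1\ge\theta\,d_{\rm frac}$.

For the second claim, let $v\neq0$ be a vertex. Some defining inequality is tight at $v$ but not at $0$, since otherwise $(1\pm\epsilon)v\in\mathcal P$ for small $\epsilon$. Thus either some $v_j=1$, or (1) is tight with $|S|\ge3$. In the latter case $\sum_{j\in S}(1-v_j)\le1$. In both cases $\|v\|_\infty\ge2/3$, so $\|v\|_1\ge\frac23w(\mathcal P)$. ∎

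## III. Fractional Distance and Local Correction

Let $\sigma(\mathcal C)$ be the least number $\sigma$ such that every coordinate $i$ has a random recovery set $S_i$ with
$$\Pr(j\in S_i)\le\sigma\qquad\text{for all } j\in[N].$$
This is the optimal smoothness, in the sense of [10], of a corrector that outputs the sum of the bits it reads. The next proof is a form of the duality between multicommodity flows and metrics, which was studied for matroids by Seymour [11].

**Theorem 1.** We have $w^*(\mathcal C)=1/\sigma(\mathcal C)$. Moreover, there are an index $i$ and a subadditive function $\nu:\mathbb F_2^k\to[0,\infty)$ with
$$\nu(0)=0,\qquad \nu(g_i)=1,\qquad \sum_j\nu(g_j)\le w^*(\mathcal C). \tag{3}$$

*Proof:* Put $\sigma=\sigma(\mathcal C)$, which is positive because $k\ge1$. If $x\ge0$ satisfies (2), then $x_i\le\mathbb E\,x(S_i)\le\sigma\|x\|_1$ for all $i$. Hence $w^*\ge1/\sigma$.

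By the minimax theorem, there are an index $i$ and a probability vector $y$ such that the minimum of $y(S)$ over recovery sets of $i$ equals $\sigma$. Define
$$\nu(v)=\sigma^{-1}\min\{y(A):\ g_A=v\}.$$
Taking symmetric differences shows that $\nu$ is subadditive. Also $\nu(0)=0$, $\nu(g_i)=1$ and $\nu(g_j)\le y_j/\sigma$. The vector $x_j=\nu(g_j)$ therefore satisfies (2), with $\|x\|_\infty\ge1$ and $\|x\|_1\le1/\sigma$. Hence $w^*\le1/\sigma$, and (3) follows. ∎

A code is *$(q,\tau)$-locally correctable* if there is a randomized algorithm with the following property. Given $i$ and a word within distance $\tau N$ of a codeword $c$, it reads at most $q$ bits, possibly adaptively, and outputs $c_i$ with probability at least $2/3$.

**Proposition 1.**

(a) If $w^*(\mathcal C)\ge N/q$, then $\mathcal C$ is $(6q,1/(6q))$-locally correctable.

(b) If $\mathcal C$ is $(q,\tau)$-locally correctable, then it has a plain Tanner graph with at most $N^2+N$ checks and fractional distance at least $2\tau N/(3q)$.

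*Proof:* (a) By Theorem 1 we may take $\Pr(j\in S_i)\le q/N$. Draw $S_i$, give up if $|S_i|>6q$, and otherwise output the sum of the bits in $S_i$. Giving up has probability at most $1/6$, and so does reading an erroneous bit.

(b) Fix $i$ with $g_i\ne0$. We first show, by a standard argument, that every $B$ with $|B|\le\tau N$ is avoided by a recovery set of $i$ of size at most $q$.

Take a uniform codeword $c$, set its bits in $B$ to zero, and run the corrector. Conditioning on the coins and on the answers fixes at most $q$ bits of $c$, all outside $B$. If the required recovery set does not exist, $g_i$ is outside the span of the corresponding columns, so $c_i$ is still uniform. The success probability would then be $1/2$, a contradiction.

We can thus choose greedily more than $\tau N/q$ pairwise disjoint recovery sets of $i$. There are at most $N$ of them. For each chosen $S$ with $i\notin S$, add the check $S\cup\{i\}$. Every $x$ in the resulting polytope satisfies $x_i\le x(S)$ for all chosen sets. Summing gives $x_i\le q\|x\|_1/(\tau N)$.

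Do this for all $i$, using the check $\{i\}$ when $g_i=0$, and add a basis of the dual code. Then $w\ge\tau N/q$, and Lemma 1 applies. ∎

Kopparty, Meir, Ron-Zewi and Saraf [9, Theorem 1.1] proved the following. For every $R<1$ there are $\tau>0$ and an explicit infinite family of binary linear codes of rate at least $R$ and linear minimum distance that are $(q,\tau)$-locally correctable with $q=2^{O(\sqrt{\log N\log\log N})}$. Proposition 1(b) now gives a construction.

**Corollary 1.** For every $R<1$ there are asymptotically good codes of rate at least $R$ that have plain Tanner graphs with $O(N^2)$ checks and
$$d_{\rm frac}\ge N\cdot2^{-O(\sqrt{\log N\log\log N})}.$$

## IV. A Bound for Arbitrary Redundant Checks

We now combine Theorem 1 with the sampling method of [10].

**Theorem 2.** For every integer $s\ge N/w^*(\mathcal C)$,
$$k\le1+N\left(\frac{2s^3\ln N}{N}\right)^{1/s}. \tag{4}$$
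Consequently, for fixed $R\in(0,1)$, every plain Tanner graph of every code of rate at least $R$ satisfies
$$d_{\rm frac}(\mathcal Q)\le w^*(\mathcal C)\le(1+o(1))\frac{N\ln(1/R)}{\ln N}, \tag{5}$$
where the term $o(1)$ depends only on $R$ and $N$.

*Proof:* Fix $i$ with $g_i\ne0$. By Theorem 1 we may take $\Pr(j\in S_i)\le s/N$. Then $\mathbb E|S_i|\le s$, so $\Pr(|S_i|\le s)\ge1/(s+1)$.

Take a maximal family of pairwise disjoint recovery sets of $i$ of size at most $s$, and let $t$ be its cardinality. Its union has at most $ts$ elements and meets every recovery set of size at most $s$. Hence $ts\cdot s/N\ge1/(s+1)$, which gives $t\ge N/(2s^3)$.

Let $p=(2s^3\ln N/N)^{1/s}$. We may assume $p<1$, since (4) is trivial otherwise. Let $X$ contain each coordinate independently with probability $p$. Then
$$\Pr(g_i\notin\langle X\rangle)\le(1-p^s)^t\le1/N.$$
Since $k\le|X|+\#\{i:g_i\notin\langle X\rangle\}$, taking expectations proves (4).

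For (5), take $s=\lceil N/w^*\rceil$. If $s\le\ln N/\ln(1/R)$, then (4) gives
$$s\ln\frac1{R-1/N}\ge\ln N-O(\ln\ln N).$$
In either case $s\ge(1-o(1))\ln N/\ln(1/R)$. It remains to use $w^*<N/(s-1)$ and Lemma 1. ∎

*Discussion.* For every asymptotically good family, the minimum distance exceeds $w^*$ by a factor $\Omega(\log N)$. This is a quantitative strengthening of Kashyap's theorem [6] that the relaxation cannot be exact for such a family. It also shows that the max-fractional pseudocodeword redundancy of [7] is infinite for all sufficiently long codes in every good family, and not only for random codes.

## V. Merged Check Nodes

Burshtein and Goldenberg [5] tighten the relaxation by replacing several checks with one node that enforces all of them. We say that a node $(T,\mathcal D)$ has *order at most $r$*, where $r\ge1$ is an integer, if
$$|T|-\dim\mathcal D\le r\qquad\text{or}\qquad\dim\mathcal D\le r.$$
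The first case covers any merge of $r$ parity checks. The second covers any node with at most $2^r$ local codewords. We place no limit on the number of nodes or on their degrees.

Throughout this section $\mathcal C$ has rate at least $R\in(0,1)$, all nodes of $\mathcal Q$ have order at most $r$, and $m=\lceil2/R\rceil\ge3$.

### A. A shortened code

We first remove the parts of the code that have low rate.

**Lemma 2.** There is a set $J\subseteq[N]$ with the following property. The code $\mathcal C'$ of codewords supported on $J$ has dimension at least $RN/2$, and its projection on any $A\subseteq J$ has dimension at least $|A|/m$.

*Proof:* Let $Z$ maximize $|Z|-m\rho(Z)$, and put $J=[N]\setminus Z$. Comparison with the empty set gives $\rho(Z)\le N/m$, so $\dim\mathcal C'=k-\rho(Z)\ge RN/2$. The projection of $\mathcal C'$ on $A$ has dimension $\rho(Z\cup A)-\rho(Z)$. Comparison of $Z$ with $Z\cup A$ shows that this is at least $|A|/m$. ∎

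For the rest of this section we regard $\mathcal C'$ as a code on $J$. Columns, spans, ranks and recovery sets all refer to $\mathcal C'$. A *class* is a maximal set of coordinates with equal columns. By Lemma 2, no column is zero and every class has at most $m$ elements.

The next lemma uses a Riesz product, as in the theory of Sidon sets [12].

**Lemma 3.** Let $A\subseteq J$, $a\in\mathbb R^A$ and $b\ge0$ satisfy $a\cdot c_A\ge-b$ for all $c\in\mathcal C'$. If $e\in[0,1]^A$ is constant on classes, then
$$|a\cdot e|\le4m^2(a\cdot\mathbf 1+2b).$$

*Proof:* For each class $\alpha$ meeting $A$, let $a_\alpha=\sum_{j\in\alpha\cap A}a_j$, and let $\chi_\alpha(c)=(-1)^{c_j}$ for $j\in\alpha$. Put $M=\sum_\alpha|a_\alpha|$. Then $|a\cdot e|\le M$, and for all $c\in\mathcal C'$,
$$\sum_\alpha a_\alpha\chi_\alpha(c)=a\cdot\mathbf 1-2a\cdot c_A\le a\cdot\mathbf 1+2b. \tag{6}$$

Order the classes by decreasing $|a_\alpha|$. Select each class whose column is outside the span of the earlier ones, and call the selected set $I$. By Lemma 2, at least $n/m$ of the first $n$ classes are selected, for every $n$. Summation by parts gives $\sum_{\alpha\in I}|a_\alpha|\ge M/m$.

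Extend the selected columns to a basis of the column space, and put $\beta=1/(2m)$. Choose a random codeword by assigning independent bits to the basis vectors. Let $\mathbb E\chi_\alpha=\beta\,{\rm sgn}(a_\alpha)$ for $\alpha\in I$, and let the other bits be uniform.

The expansion of an unselected column involves either a uniform bit or at least two selected columns. Hence $|\mathbb E\chi_\alpha|\le\beta^2$ for $\alpha\notin I$. The left side of (6) thus has expectation at least $\beta M/m-\beta^2M=M/(4m^2)$. ∎

### B. A light pseudocodeword

The canonical completion of [2] decays with the distance from a root in the Tanner graph. With arbitrary redundant checks this distance may be bounded, so we use the following substitute.

An *$s$-chain of length $L$* is a sequence $K_0\subseteq K_1\subseteq\dots\subseteq K_L\subseteq J$ of nonempty unions of classes. We require, for $1\le\ell\le L$, that $K_\ell$ meet every recovery set of size at most $s$ of every element of $K_{\ell-1}$.

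**Proposition 2.** If $L\ge4m^2$ and $K_0,\dots,K_L$ is an $(Lr)$-chain, then
$$w(\mathcal Q)\le|K_L|+\frac{4m^2N}{L}.$$

*Proof:* Put $\eta=4m^2/L\le1$ and define $x\in\mathbb R^N$ by
$$x=\eta\mathbf 1_J+\frac1L\sum_{\ell=1}^L\mathbf 1_{K_\ell}.$$
Then $\|x\|_\infty\ge1$ and $\|x\|_1\le\eta N+|K_L|$. It suffices to show that a small positive multiple of $x$ lies in $\mathcal Q$.

*Step 1: sets of small rank.* Let $A\subseteq J$ have rank at most $Lr$. We claim that, for $b\ge0$,
$$a\cdot c_A\ge-b\ \text{ for all }c\in\mathcal C'\quad\Longrightarrow\quad a\cdot x_A\ge-2b(1+\eta). \tag{7}$$
Define $V_\ell=\{j\in A:\ g_j\notin\langle A\setminus K_\ell\rangle\}$. Then
$$A\cap K_{\ell-1}\subseteq V_\ell\subseteq A\cap K_\ell.$$
The second inclusion is immediate. If the first failed, an element of $K_{\ell-1}$ would have a linearly independent recovery set inside $A\setminus K_\ell$. That set has size at most $Lr$, contrary to the chain property.

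Choose $c$ uniformly among the codewords of $\mathcal C'$ that vanish on $A\setminus K_\ell$. Then $\mathbb E\,c_A=\frac12\mathbf 1_{V_\ell}$, so $a\cdot\mathbf 1_{V_\ell}\ge-2b$.

The sets $(A\cap K_\ell)\setminus V_\ell$ are pairwise disjoint, since they lie in $K_\ell\setminus K_{\ell-1}$. The indicator $e$ of their union is constant on classes, and
$$x_A=\eta\mathbf 1+\frac1L\sum_{\ell=1}^L\mathbf 1_{V_\ell}+\frac eL.$$
Lemma 3 gives $a\cdot x_A\ge\eta\,a\cdot\mathbf 1-2b-\eta(a\cdot\mathbf 1+2b)$, which is (7).

*Step 2: reduction to valid inequalities.* Fix a node $(T,\mathcal D)$ and put $T'=T\cap J$. Let $\mathcal D'$ consist of the words of $\mathcal D$ supported on $T'$. It contains the projection of $\mathcal C'$ on $T'$. Since $0\in\mathcal D'$, it suffices to show that $x_{T'}$ lies in the conic hull of $\mathcal D'$.

By Farkas' lemma, we must show that $a\cdot x_{T'}\ge0$ for every $a$ that is nonnegative on $\mathcal D'$. Fix such an $a$. If $\dim\mathcal D\le r$, then $T'$ has rank at most $r$, and (7) applies with $b=0$.

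*Step 3: merged checks.* In the remaining case,
$$\mathcal D'=\Big\{\omega\in\mathbb F_2^{T'}:\ \sum_j\omega_jh_j=0\Big\}$$
for some vectors $h_j\in\mathbb F_2^r$. Let ${\rm rk}(Y)$ denote the rank of $\{h_j:j\in Y\}$. Choose $Y\subseteq T'$ maximizing $|Y|-L\,{\rm rk}(Y)$, and put $A=T'\setminus Y$. Comparison with $T'$ and with the subsets of $Y$ gives
$$|A|\le Lr,\qquad {\rm rk}(Y)-{\rm rk}(Y')\le\frac{|Y\setminus Y'|}{L}\quad\text{for } Y'\subseteq Y. \tag{8}$$

Choose $B\subseteq Y$ indexing a basis of ${\rm span}\{h_j:j\in Y\}$, greedily in order of increasing $|a_j|$. Apply (8) to $Y'=\{j\in Y:|a_j|\le\theta\}$. It shows that $B$ contains at most a fraction $1/L$ of the indices $j\in Y$ with $|a_j|>\theta$. Integrating over $\theta\ge0$ yields
$$\sum_{j\in B}|a_j|\le b,\qquad\text{where } b=\|a_Y\|_1/L.$$

For $c\in\mathcal C'$ and $\omega\in\mathbb F_2^Y$, the word $(c_A,\omega)$ has syndrome $\sum_{j\in Y}(c_j+\omega_j)h_j$. Flipping some of the bits in $B$ therefore turns it into a word of $\mathcal D'$. It follows that
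$$a_A\cdot c_A+a_Y\cdot\omega\ge-b. \tag{9}$$

Taking $\omega=0$ in (9) and applying (7) gives $a_A\cdot x_A\ge-2b(1+\eta)$.

Next take $c=0$, and let $\omega$ indicate the negative entries of $a_Y$. By (9), these entries have total magnitude at most $b$. The positive entries therefore sum to at least $(L-1)b$. All entries of $x_Y$ lie in $[\eta,1+\eta]$, so
$$a_Y\cdot x_Y\ge\eta(L-1)b-(1+\eta)b.$$
Adding the two estimates gives $a\cdot x_{T'}\ge(4m^2-3-4\eta)b\ge0$. ∎

### C. Bounds on the fractional distance

We next show that positive rate forces small chains to exist. The argument samples as in [10], but requires recovery sets to be disjoint only outside a growing subspace. Gur and Lachish [13] use a related idea for relaxed local decoders.

**Lemma 4.** Let $s,L\ge1$ be integers, $p=R/4$ and $t=\lceil p^{-s}\ln(4N)\rceil$. There is an $s$-chain of length $L$ with $|K_L|\le m(mst)^L$.

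*Proof:* Given a subspace $W$ of the column space, call $\{j\in S:g_j\notin W\}$ the *outer part* of $S$. If $g_i\notin W$, every recovery set of $i$ has a nonempty outer part.

Start with $W=\{0\}$. As long as some $i$ with $g_i\notin W$ has $t$ recovery sets of size at most $s$ with pairwise disjoint outer parts, add $g_i$ to $W$. This process has at most $N$ rounds.

Now let $X$ contain each element of $J$ independently with probability $p$. For a given round, the probability that $X$ contains none of its $t$ outer parts is at most $(1-p^s)^t\le1/(4N)$. Also $\Pr(|X|\ge3pN/2)\le2/3$. Hence some $X$ with $|X|<3RN/8$ contains an outer part from every round.

By induction on the rounds, the final subspace $W$ lies in $\langle X\rangle$. Since $\dim\mathcal C'\ge RN/2$, the set $J_0=\{j:g_j\notin W\}$ is a nonempty union of classes.

For $i\in J_0$, take a maximal family of recovery sets of size at most $s$ with pairwise disjoint outer parts. It has fewer than $t$ members. Let $H_i$ be the union of the classes that meet these outer parts. Then $H_i\subseteq J_0$ and $|H_i|\le mst$. By maximality, $H_i$ meets every recovery set of $i$ of size at most $s$, including $\{i\}$.

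Let $K_0$ be any class in $J_0$, and put $K_\ell=\bigcup_{i\in K_{\ell-1}}H_i$. ∎

**Theorem 3.** For every $R\in(0,1)$ there is a constant $\Gamma_R$ with the following property. If a code of rate at least $R$ is represented by nodes of order at most $r$, then
$$d_{\rm frac}(\mathcal Q)\le w(\mathcal Q)\le\Gamma_R\,N\sqrt{\frac r{\ln N}}.$$

*Proof:* Put $\kappa=\ln(4/R)$ and $L=\lfloor\sqrt{\ln N/(2\kappa r)}\rfloor$. If $L<4m^2$, the claim follows from $w\le N$ for a suitable $\Gamma_R$.

Otherwise apply Lemma 4 with $s=Lr\le\ln N$. Since $t\le2e^{\kappa s}\ln(4N)$,
$$\ln|K_L|\le\ln m+\kappa L^2r+L\ln\big(2ms\ln(4N)\big)\le\tfrac12\ln N+O_R\big(\sqrt{\ln N}\,\ln\ln N\big).$$
Thus $|K_L|=O_R(N^{2/3})$. Proposition 2 and Lemma 1 complete the proof. ∎

Theorem 3 excludes linear fractional distance when $r=o(\log N)$. For larger orders, linear fractional distance forces local correctability.

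**Theorem 4.** Suppose that $d_{\rm frac}(\mathcal Q)\ge\delta N$ with $0<\delta\le1$. Put $L=\lceil8m^2/\delta\rceil$ and $q=2(Lr)^L/\delta$. Then the shortened code $\mathcal C'$, which has dimension at least $RN/2$, is $(6q,1/(6q))$-locally correctable.

*Proof:* Let $s=Lr$. Choose $z\ge0$ satisfying (2) for $\mathcal C'$, with $\|z\|_\infty=1$ and $\|z\|_1=w^*(\mathcal C')$. By (2), $z$ is constant on classes and the sets $K_\ell=\{j:z_j\ge s^{-\ell}\}$ form an $s$-chain. Moreover $|K_L|\le s^Lw^*(\mathcal C')$.

Proposition 2 and Lemma 1 give $\delta N\le s^Lw^*(\mathcal C')+\delta N/2$. Hence $w^*(\mathcal C')\ge N/q\ge|J|/q$, and Proposition 1(a) applies. ∎

*Discussion.* For fixed $R$ and $\delta$, the number of queries is polynomial in $r$. Linear fractional distance with nodes of polylogarithmic order would thus give positive-rate codes that are locally correctable with polylogarithmically many queries from an inverse-polylogarithmic fraction of errors. We know of no such codes.

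## VI. Lift-and-Project

Level $u$ of the Sherali–Adams hierarchy [14] over $\mathcal Q^*(\mathcal C)$ consists of the vectors $x_j=\tilde{\mathbb E}[c_j]$. Here $\tilde{\mathbb E}$ ranges over the linear functionals on real functions of $c\in\{0,1\}^N$ that satisfy $\tilde{\mathbb E}[1]=1$ and
$$\tilde{\mathbb E}[\mathbf 1_Ef]\ge0. \tag{10}$$
Condition (10) is imposed for every event $E=\{c_A=\alpha\}$ with $|A|\le u$, and every defining inequality $f\ge0$ of $\mathcal Q^*(\mathcal C)$. These are (1) and $0\le c_j\le1$.

Denote the resulting polytope by $\mathcal Q_u$. Starting from any other plain Tanner graph gives a polytope containing $\mathcal Q_u$, so the next bound applies to it as well.

**Theorem 5.** For fixed $u$ and $R>0$, we have $d_{\rm frac}(\mathcal Q_u)\le w(\mathcal Q_u)=o(N)$, uniformly over codes of rate at least $R$.

*Proof:* Fix $\eta\in(0,1]$, and put
$$\epsilon=\tfrac1{12},\qquad n=u+1+\lceil2^{u+4}/\eta\rceil,\qquad L=\lceil2^{n+1}/\eta\rceil.$$
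With $\nu$ and $i$ as in (3), let $K_\ell=\{v\in\mathbb F_2^k:\nu(v)\ge n^{-\ell}\}$ for $0\le\ell\le L$. Define
$$\xi=\eta\mathbf 1_{\mathbb F_2^k\setminus\{0\}}+\frac1L\sum_{\ell=1}^L\mathbf 1_{K_\ell},\qquad \tilde{\mathbb E}\Big[\prod_{j\in A}(-1)^{c_j}\Big]=1-2\epsilon\,\xi(g_A)\quad(A\subseteq[N]).$$
Then $x_j=\epsilon\xi(g_j)$. Thus $x_i\ge\epsilon$, and (3) gives $\|x\|_1\le\epsilon(\eta N+n^Lw^*(\mathcal C))$. Once (10) is verified, it follows that
$$w(\mathcal Q_u)\le\eta N+n^Lw^*(\mathcal C).$$
Since $\eta$ is arbitrary, Theorem 2 then proves the claim.

*Local distributions.* Let $U=\langle T\rangle$ have dimension $d\le n$. The projections of codewords on $T$ are the words $(\lambda(g_j))_{j\in T}$, where $\lambda$ is a linear functional on $U$. By Fourier inversion, $\tilde{\mathbb E}$ acts on functions of $c_T$ as summation over these words with weights
$$\mu(\lambda)=2^{-d}\sum_{v\in U}(-1)^{\lambda(v)}\big(1-2\epsilon\xi(v)\big).$$
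These weights sum to one.

Let $U_\ell$ be the span of $U\setminus K_\ell$. Each of its elements is a sum of at most $n$ vectors outside $K_\ell$. Subadditivity therefore gives
$$U\cap K_{\ell-1}\subseteq U\setminus U_\ell\subseteq K_\ell.$$
Hence, on $U$,
$$\xi=\eta\mathbf 1_{U\setminus\{0\}}+\frac1L\sum_{\ell=1}^L\mathbf 1_{U\setminus U_\ell}+e,\qquad 0\le e\le\frac1L.$$

For $\lambda\ne0$ and any subspace $U'\subseteq U$,
$$-\sum_{v\in U\setminus U'}(-1)^{\lambda(v)}=\sum_{v\in U'}(-1)^{\lambda(v)}\ge0,$$
and the value is $1$ when $U'=\{0\}$. Using also $0\le\xi\le2$, we obtain
$$\mu(\lambda)\ge2\epsilon2^{-d}\big(\eta-2^d/L\big)\ge\epsilon\eta2^{-d}\quad(\lambda\ne0),\qquad \mu(0)\ge1-4\epsilon. \tag{11}$$
Thus $\mu$ is a probability distribution on local codewords.

*The constraints.* Fix $E=\{c_A=\alpha\}$ with $|A|\le u$. The distributions on the sets $A\cup\{j\}$ give (10) for $0\le c_j\le1$.

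Now let $f\ge0$ be inequality (1) for a check $T$ and an odd set $S$. Put $F=\{j\in T:g_j\notin\langle A\rangle\}$. If $|F|\le n-u$, then $\rho(A\cup T)\le n$, and the distribution on $A\cup T$ gives (10). We may therefore assume $|F|-1\ge2^{u+4}/\eta$.

Let $\pi=\tilde{\mathbb E}[\mathbf 1_E]$. If $\pi=0$, then $\tilde{\mathbb E}[\mathbf 1_Ec_j]=0$ for all $j$, and (10) holds. Otherwise $\alpha$ is a local codeword, and we must show that $z_j=\tilde{\mathbb E}[\mathbf 1_Ec_j]/\pi\in[0,1]$ satisfies (1).

- If $\alpha\ne0$, then $\pi\le4\epsilon$. For $j\in F$, both values of $c_j$ extend $\alpha$ to a nonzero local codeword. By (11), both $z_j$ and $1-z_j$ are at least $\eta2^{-u-3}$. The left side of (1) is then at least $|F|\eta2^{-u-3}\ge1$.

- If $\alpha=0$, which includes $A=\emptyset$, then $\pi\ge2/3$. By (11), $z_j\le1/2$ for all $j$, and $z_j\ge\epsilon\eta2^{-u-1}$ for $j\in F$. For $|S|\ge3$, the left side of (1) is at least $3/2$. For $S=\{j\}$, we have $z(T\setminus\{j\})\ge8\epsilon\ge z_j$, which is (1).

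This proves (10). ∎

## VII. Conclusion

We have shown that no binary linear code of positive rate has linear fractional distance, whatever redundant checks are used. The same holds after merging $o(\log N)$ checks at a time, or after a fixed number of Sherali–Adams rounds. For plain Tanner graphs at a fixed rate, the best fractional distance lies between $N2^{-O(\sqrt{\log N\log\log N})}$ and $O(N/\log N)$.

We have not determined the exact order within this range. By Theorem 1 and Lemma 1, doing so is equivalent to determining the best smoothness of a positive-rate linear local corrector. For nodes of order $\Omega(\log N)$, we have proved the implication in Theorem 4 but no impossibility result.
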